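\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,top=3.5cm,bottom=3.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\bmu}{\boldsymbol\mu}
\DeclareMathOperator{\ord}{ord}

\title[Coalescence of $QH^\bullet(F_\lambda)$ and Coprime Compositions]{Coalescence in the Quantum Cohomology of Partial Flag Varieties and Coprime Compositions}
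\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cotti determined the Grassmannians whose canonical coordinates coalesce along the small quantum locus. We complete this classification to all partial flag varieties of type $A$. A flag variety with three or more blocks is coalescing if and only if the sizes of its blocks have a common divisor greater than one. More precisely, for generic quantum parameters every nonzero eigenvalue of quantum multiplication by a nonzero divisor class is simple, and these eigenvalues are as many as the aperiodic words whose content is given by the block sizes. Consequently, among flag varieties with $N\geq3$ blocks the non-coalescing ones have density $1/\zeta(N)$, whereas among Grassmannians they have density zero.
\end{abstract}

\maketitle
\tableofcontents

\section*{Notations}

Throughout, $\la=(\la_1,\dots,\la_N)$ is a composition of $n$ into $N\geq2$ positive parts, called \emph{blocks}, and $n_a:=\la_1+\dots+\la_a$. We denote by $F_\la$ the variety of flags $0=V_0\subset V_1\subset\dots\subset V_N=\C^n$ with $\dim V_a=n_a$. In particular $F_{(k,n-k)}$ is the Grassmannian $\mathbb G(k,n)$. We also use the following symbols:
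\begin{itemize}
\item $p(n)$ is the least prime factor of $n$, $\mu$ is the M\"obius function, and $\zeta$ is the Riemann zeta function;
\item $g:=\gcd(\la_1,\dots,\la_N)$, and
\[
\binom n\la:=\frac{n!}{\la_1!\cdots\la_N!},\qquad \nu(\la):=\sum_{d\mid g}\mu(d)\binom{n/d}{\la/d};
\]
\item $\bmu_k$ is the group of $k$-th roots of unity, and $\bmu_\infty:=\bigcup_k\bmu_k$;
\item for $r\in\mathbb Z$, $s_r(f)$ is the sum of the $r$-th powers of the roots of the monic polynomial $f$, and $A_r:=\sum_{\xi\in A}\xi^r$ for a finite set $A$ of nonzero elements of a field;
\item when two objects are compared, the quantities attached to the second carry a tilde, and $\Delta f:=f-\tilde f$.
\end{itemize}

\section{Introduction and Results}

Let $X$ be a Fano manifold. At a semisimple point $q$ of its small quantum cohomology, the eigenvalues of the operator $c_1(X)*_q$ are the canonical coordinates of Dubrovin \cite{Dub}. They are the exponents of the quantum differential equation at its irregular singularity, and the points at which two of them coincide need a separate monodromy theory \cite{CDG}. We say that $X$ is \emph{coalescing} if $c_1(X)*_q$ has a multiple eigenvalue for every $q$. Otherwise the spectrum is simple on a dense Zariski open set of parameters.

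For Grassmannians this notion was studied by Cotti \cite[Theorem, Part I]{Cot22}, following a remark of Galkin, Golyshev and Iritani \cite[Remark 6.2.9]{GGI}. He proved that
\begin{equation}\label{eq:cotti}
\mathbb G(k,n)\text{ is coalescing}\iff p(n)\leq k\leq n-p(n),
\end{equation}
and deduced that non-coalescing Grassmannians have density zero. The proof uses the fact that, up to a common factor, the eigenvalues are sums of roots of unity. With three or more blocks, the eigenvalues are algebraic functions of several variables and no such formula is available. We answer three questions.
\begin{enumerate}
\item[(i)] Which partial flag varieties are coalescing?
\item[(ii)] When $N\geq 3$, which eigenvalues collide, and with what multiplicity?
\item[(iii)] How often does this happen?
\end{enumerate}

\medskip
\noindent\textbf{Theorem} (see Theorems \ref{thm:main}, \ref{thm:count}, \ref{thm:RH} and Corollary \ref{cor:gen}). \emph{Let $N\geq3$.}

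\medskip
\noindent\textbf{PART I.} \emph{The flag variety $F_\la$ is coalescing if and only if $\gcd(\la_1,\dots,\la_N)>1$.}

\medskip
\noindent\textbf{PART II.} \emph{Let $D\in H^2(F_\la;\C)$ be any nonzero class, for instance $c_1(F_\la)$. For generic $q$, the operator $D*_q$ has exactly $\nu(\la)$ nonzero eigenvalues, all simple, and $0$ has multiplicity $\binom n\la-\nu(\la)$. Over $\C(q)$, the small quantum cohomology is generated by the classes of complex degree at most $r$ if and only if $r\geq g$.}

\medskip
\noindent\textbf{PART III.} \emph{Let $a_N(n)$ count the non-coalescing flag varieties of $\C^n$ with $N$ blocks. The series $\mathcal L_N(s):=\sum_n a_N(n)n^{-s}$ extends meromorphically to $\C$, and
\[
\sum_{n\leq x}a_N(n)=\frac{x^N}{N!\,\zeta(N)}+O_N(x^{N-1}).
\]
Thus the non-coalescing ones have density $1/\zeta(N)$. The Riemann Hypothesis is equivalent to the absence of poles of $\mathcal L_3$ in the strip $\frac12<\operatorname{Re}s<1$.}

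\medskip

Part I and \eqref{eq:cotti} together settle question (i) for every homogeneous space $SL_n/P$. The number $\nu(\la)$ counts the words with $\la_a$ letters equal to $a$ that are not powers of a shorter word. Part III is an elementary consequence of Part I. We do not treat other Lie types, for which the small quantum cohomology need not be semisimple.

The closest earlier work is Cotti's sequel \cite{Cot25}. It extends \eqref{eq:cotti} to the vertical quantum spectrum of Grassmann bundles. For $F_\la$, it decides when excess multiplicities occur in the \emph{semiclassical} spectra, where all quantum parameters but one are set to zero. The answer is governed by $p(\la_a+\la_{a+1})$, and the flag varieties having a semiclassical spectrum without excess have density zero. Our theorem concerns the quantum spectrum itself, and shows that these limits do not predict its behavior. For example, the four Grassmannians $\mathbb G(3,8)$, $\mathbb G(5,9)$, $\mathbb G(3,12)$, $\mathbb G(8,12)$ that occur as fibers and bases of $F_{(3,5,4)}$ are all coalescing, and yet the $27720$ eigenvalues of $F_{(3,5,4)}$ are generically distinct.

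Three other results are related to ours. The Perron--Frobenius eigenvalue of $c_1*$ at $q=1$ is simple for every $G/P$ \cite{CL}. The small quantum cohomology of $F_\la$ is known to be generically semisimple (see the references in the introduction of \cite{LLYZ}); we reprove this along the way. Finally, localized \emph{equivariant} cohomology of $G/P$ is always generated by divisors \cite[Lemma 5.11]{BCMP}; Part II shows that for non-equivariant quantum cohomology the analogous property depends on $g$.

The proof compares two points of the spectrum of the quantum ring in all the limits in which two adjacent blocks merge. A single limit gives sums of roots of unity, which may coincide by accident. We control these accidents through an inequality relating the orders of vanishing of a function in the different limits. Degenerations along forgetful maps are familiar from \cite{AS,LL,IK,Cot25}. The functions $T_r$ to which we apply the inequality, and the weights in it, are suggested by Peterson's description of quantum cohomology through Toeplitz matrices, as developed by Rietsch \cite{Rie}. The passage between positive and negative degrees by complex conjugation is a form of the strange duality of Grassmannians \cite{Pos}.

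\subsection{Plan of the paper}
Section \ref{sec:qh} recalls the presentation of the quantum ring and introduces the functions $T_r$. Section \ref{sec:red} describes the degenerations and proves the inequality. Section \ref{sec:coal} proves a rigidity theorem, first for three blocks and then by induction, and derives Parts I and II. Section \ref{sec:count} contains the counting results.

\section{Quantum Cohomology of Partial Flag Varieties}\label{sec:qh}

\subsection{The presentation by continuants}
Let $P_1(z),\dots,P_N(z)$ be monic polynomials of degrees $\la_1,\dots,\la_N$, and let $Q_1,\dots,Q_{N-1}$ be parameters. Define the \emph{continuants} $K_{i,j}$ by
\begin{equation}\label{eq:rec}
K_{i,i-2}=0,\qquad K_{i,i-1}=1,\qquad K_{i,j}=P_jK_{i,j-1}-Q_{j-1}K_{i,j-2}.
\end{equation}
They are monic of degree $\la_i+\dots+\la_j$. They are homogeneous if $z$ has degree $1$, the coefficient of $z^{\la_a-i}$ in $P_a$ has degree $i$, and $Q_a$ has degree $\la_a+\la_{a+1}$. Being tridiagonal determinants, they are unchanged when the order of the blocks is reversed. Induction on $N$ gives
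\begin{align}
K_{1,N}&=K_{1,a}K_{a+1,N}-Q_aK_{1,a-1}K_{a+2,N}&&(1\leq a\leq N-1),\label{eq:split}\\
K_{1,N-1}K_{a+2,N}-K_{1,N}K_{a+2,N-1}&=Q_{a+1}\cdots Q_{N-1}K_{1,a}&&(0\leq a\leq N-2).\label{eq:caso}
\end{align}

\begin{theorem}[Astashkevich--Sadov \cite{AS}, Kim \cite{Kim}, Ciocan-Fontanine \cite{CF}; see also {\cite[Section 3]{Rie}}]\label{thm:pres}
Let $q_1,\dots,q_{N-1}$ be the Novikov variables, with suitably chosen signs, and set $Q_a=q_a$. Then $QH^\bullet(F_\la)$ is the graded $\C[q]$-algebra generated by the $n$ non-leading coefficients of $P_1,\dots,P_N$, subject to the $n$ relations
\begin{equation}\label{eq:main}
K_{1,N}(z)=z^n.
\end{equation}
It is free of rank $\binom n\la$ over $\C[q]$. The classes $h_a:=s_1(K_{1,a})=\sum_{b\leq a}s_1(P_b)$, $1\leq a<N$, are the classes $\pm c_1(V_a)$, and form a basis of $H^2(F_\la;\C)$.
\end{theorem}

\subsection{Branches and their levels}
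Let $\K$ be an algebraic closure of $\C(q)=\C(q_1,\dots,q_{N-1})$. For the purposes of induction we allow the parameters to be multiplied by roots of unity.

\begin{defi}
A \emph{branch} of $\la$ is a tuple $P=(P_1,\dots,P_N;Q_1,\dots,Q_{N-1})$ satisfying \eqref{eq:main}, where $P_a\in\K[z]$ and $Q_a=\omega_aq_a$ with $\omega_a\in\bmu_\infty$. We call $\omega$ its \emph{twist}. The branch is \emph{untwisted} if all $\omega_a=1$.
\end{defi}

The untwisted branches are the $\K$-points of $QH^\bullet(F_\la)\otimes_{\C[q]}\K$. A root of unity $\tau$ acts on branches by \emph{rotation}:
\[
P_a(z)\mapsto\tau^{\la_a}P_a(z/\tau),\qquad Q_a\mapsto\tau^{\la_a+\la_{a+1}}Q_a.
\]
Rotation multiplies a homogeneous function of degree $k$ by $\tau^k$.

By \eqref{eq:main} and \eqref{eq:caso}, we have $K_{1,N-1}K_{2,N}\equiv Q_1\cdots Q_{N-1}\pmod{z^n}$. Hence the constant terms of both factors are units of $QH^\bullet(F_\la)[q^{-1}]$. Since $\log(f(z)/f(0))=-\sum_{r\geq1}s_{-r}(f)z^r/r$, we may define
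\begin{equation}\label{eq:T}
T_r:=s_{-r}(K_{1,N-1})=-s_{-r}(K_{2,N}),\qquad 0<r<n.
\end{equation}
This is a homogeneous element of $QH^\bullet(F_\la)[q^{-1}]$ of degree $-r$. Reversing the order of the blocks only changes its sign. We call \emph{mirror} of a statement the one obtained by this reversal.

\begin{lemma}\label{lem:det}
Let $l=\min(n-\la_1,n-\la_N)$. A branch, including its twist, is determined by $T_1,\dots,T_l$, and these values are not all zero.
\end{lemma}
\begin{proof}
By reversal we may assume $l=n-\la_N=\deg K_{1,N-1}$. The values $T_1,\dots,T_l$ determine $K_{1,N-1}/K_{1,N-1}(0)$, which would be constant if they all vanished. So they determine $K_{1,N-1}$. By \eqref{eq:rec}, the Euclidean algorithm applied to $z^n$ and $K_{1,N-1}$ recovers all $P_a$ and $Q_a$.
\end{proof}

\begin{defi}
The \emph{level} of a branch is the least $e\geq1$ such that $T_e\neq0$.
\end{defi}

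For $N=2$, equation \eqref{eq:main} reads $P_1P_2=z^n+Q_1$. A branch is then given by the set $B$ of roots of $P_1$, an arbitrary $\la_1$-subset of the roots of $z^n+Q_1$, and we have $h_1=B_1$ and $T_r=B_{-r}$. Note that $B\subset w\bmu_\infty$, where $w^n=q_1$. If $B,\tilde B$ are any finite subsets of a coset $w\bmu_\infty$, possibly empty, complex conjugation gives
\begin{equation}\label{eq:conj}
B_r=\tilde B_r\iff B_{-r}=\tilde B_{-r}.
\end{equation}

\section{Reduction to Grassmannians}\label{sec:red}

\subsection{Merging two adjacent blocks}
Let $N\geq3$ and $1\leq a<N$. Put $m=\la_a+\la_{a+1}$, and let $\la^{(a)}$ be obtained from $\la$ by replacing the two blocks $\la_a,\la_{a+1}$ with $m$. Denote its quantum parameters by $q'_b$, $b\neq a$, and let $\K'$ be an algebraic closure of $\C(q')$.

\begin{defi}
A \emph{place of type $a$} is a $\C$-embedding of $\K$ into the field of Puiseux series in $\ep$ over $\K'$ such that
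\[
q_a\mapsto-\ep^{-m},\qquad q_{a-1}\mapsto\ep^{\la_{a+1}}q'_{a-1},\qquad q_{a+1}\mapsto\ep^{\la_a}q'_{a+1},\qquad q_b\mapsto q'_b\quad(|b-a|>1).
\]
At a given place, $v$ is the order in $\ep$, and a bar denotes the value at $\ep=0$.
\end{defi}

Places exist because the Puiseux field is algebraically closed. For a monic polynomial $M$ of degree $m$, let $\phi(x)=x+\phi_0+\phi_1x^{-1}+\cdots$ be the compositional inverse of the series $M(z)^{1/m}=z+\cdots$. Its coefficients are polynomials in those of $M$, and $M(\phi(x))=x^m$.

\begin{prop}\label{prop:merge}
For every $N\geq2$ and every twist there are exactly $\binom n\la$ branches. At each of them the Jacobian of the system \eqref{eq:main}, with respect to the coefficients of the $P_b$, is nonzero. Moreover $P_b(0)\neq0$ for all $b$.

If $N\geq3$, the following holds for a branch $P$ at a place of type $a$.
\begin{enumerate}
\item The polynomials $M:=P_aP_{a+1}-Q_a$ and $P_b$, $b\neq a,a+1$, have coefficients in $\K'[[\ep]]$. Their values at $\ep=0$ are the polynomials of a branch $\bar P$ of $\la^{(a)}$, which we call the \emph{reduction} of $P$.
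\item There is a set $A$ of $\la_a$ solutions of $\xi^m=\omega_a$ such that the roots of $P_a$ are $\phi(\xi/\ep)$, $\xi\in A$. The remaining solutions give the roots of $P_{a+1}$.
\item The pair $(A,\bar P)$ determines $P$.
\item The functions $T_r$, and $h_b$ for $b\neq a$, lie in $\K'[[\ep]]$ and reduce to the corresponding functions of $\bar P$.
\end{enumerate}
\end{prop}

\begin{proof}
The case $N=2$ was described above. We argue by induction on $N$.

Fix $\omega$ and a set $A$ as in (2). Regard the coefficients of $M$ and of $P_b$, $b\neq a,a+1$, as $n$ unknowns, and define $P_a,P_{a+1}$ by (2). Then $P_aP_{a+1}=M-\omega_a\ep^{-m}=M+Q_a$. The polynomials $\ep^{\la_a}P_a$ and $\ep^{\la_{a+1}}P_{a+1}$ are power series in $\ep$ with coefficients polynomial in $z$ and the unknowns. Their constant terms are the roots of unity $\prod_{\xi\in A}(-\xi)$ and $\prod_{\xi\notin A}(-\xi)$. From \eqref{eq:rec} we get
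\begin{align*}
K_{1,a+1}&=MK_{1,a-1}-(Q_{a-1}P_{a+1})K_{1,a-2},\\
K_{1,a+2}&=P_{a+2}K_{1,a+1}-(Q_{a+1}P_a)K_{1,a-1}+Q_{a-1}Q_{a+1}K_{1,a-2}.
\end{align*}
Here terms containing $Q_0$ are omitted, and the second line is absent if $a=N-1$. At $\ep=0$, the two bracketed factors become $q'_{a-1}$ and $q'_{a+1}$ times roots of unity, while $Q_{a-1}Q_{a+1}$ becomes $0$. Thus the $K_{1,b}$ with $b\neq a$ are power series in $\ep$, and reduce to the continuants of $\la^{(a)}$ for a certain twist.

By induction, the reduced system has $\binom n{\la^{(a)}}$ solutions, all with nonzero Jacobian. By Hensel's lemma each lifts uniquely to $\K'[[\ep]]$. Letting $A$ vary, we obtain $\binom m{\la_a}\binom n{\la^{(a)}}=\binom n\la$ distinct solutions of \eqref{eq:main}. By Theorem \ref{thm:pres}, this number is the length of the scheme of solutions. So there are no others, they all come from $\K$, and the scheme is reduced, which means that the Jacobian is nonzero.

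This proves (1) and (2), and (2) gives $P_b(0)\neq0$. The set $A$ and the twist of $\bar P$ determine $\omega$, so (3) follows from the uniqueness of the lift. Statement (4) is clear for $h_b$. For $T_r$ and $a\neq N-1$, it holds because $K_{1,N-1}$ reduces to the corresponding continuant of $\bar P$, whose constant term is nonzero. The case $a=N-1$ is the mirror of the case $a=1$.
\end{proof}

In particular, the generic eigenvalues of $D*_q$, counted with multiplicity, are the values of $D$ at the untwisted branches.

\subsection{An inequality for orders of vanishing}
For $N\geq3$ put
\[
\kappa_a:=\frac{n_a}{\la_a}\cdot\frac{n-n_a}{\la_{a+1}},\qquad 1\leq a<N.
\]
Both factors are at least $1$, and they cannot both equal $1$. Hence
\begin{equation}\label{eq:kappa}
\kappa_a>1.
\end{equation}

Given two branches $P,\tilde P$, choose a finite extension $\mathbb L$ of $\C(q)$ inside $\K$ containing their coefficients. The places of type $a$ have exactly $[\mathbb L:\C(q)]$ different restrictions to $\mathbb L$. The words \emph{proportion} and \emph{average} will refer to this finite set, and the average is written $\mathbb E_a$.

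\begin{prop}\label{prop:ineq}
Let $f\in\mathbb L$ be nonzero, and given by a homogeneous polynomial of degree $k\in\mathbb Z$ in the $q_b^{\pm1}$ and the coefficients of $P$ and $\tilde P$. Then
\[
\sum_{a=1}^{N-1}\kappa_a\,\mathbb E_a\,v(f)\leq-k.
\]
\end{prop}

\begin{proof}
The element $f$ is the image of a homogeneous element of the tensor product of two twisted copies of $QH^\bullet(F_\la)[q^{-1}]$. This product is a graded free $\C[q^{\pm1}]$-module of finite rank. By the Cayley--Hamilton theorem, $f$ is a root of a monic polynomial in $\C[q^{\pm1}][t]$ that is homogeneous for $\deg t=k$. The minimal polynomial of $f$ is a factor of it, hence also homogeneous. So the norm $G$ of $f$ from $\mathbb L$ to $\C(q)$ is a nonzero homogeneous Laurent polynomial of degree $k[\mathbb L:\C(q)]$.

Let $v_a$ be the restriction to $\C(q)$ of the order at the places of type $a$, so that $v_a(G)=[\mathbb L:\C(q)]\,\mathbb E_av(f)$. Put $H_a=n_a(n-n_a)$, with $H_0=H_N=0$. Then
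\[
-\sum_a\kappa_av_a(q_b)=\frac{H_b-H_{b-1}}{\la_b}+\frac{H_b-H_{b+1}}{\la_{b+1}}=n_{b+1}-n_{b-1}=\deg q_b.
\]
Pick a monomial $q^\beta$ occurring in $G$. Distinct monomials in $q$ map to distinct monomials in $\ep,q'$, so $v_a(G)\leq v_a(q^\beta)$ for every $a$. Therefore $\sum_a\kappa_av_a(G)\leq-\deg G$.
\end{proof}

\begin{cor}\label{cor:ineq}
Let $f\neq0$ be as above, and assume $v(f)\geq0$ at all places of all types. Then $k\leq0$. If moreover $v(f)\geq d>0$ at a proportion at least $\theta_a$ of the places of type $a$, then $d\sum_a\kappa_a\theta_a\leq-k$.
\end{cor}

By Proposition \ref{prop:merge}(4), this applies to $T_r$ and to $\Delta T_r$ whenever they are nonzero.

\subsection{Places of type $1$ and Faber polynomials}
Let $\Phi_r(z)$ be the polynomial part of the expansion of $M(z)^{r/m}$ at infinity, that is, the $r$-th Faber polynomial of $\phi$. It is monic and homogeneous of degree $r$, and its coefficients are polynomials in $s_1(M),\dots,s_r(M)$. We recall the classical identity
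\begin{equation}\label{eq:faber}
\log\frac{\phi(x)-z}{x}=-\sum_{r\geq1}\Phi_r(z)\frac{x^{-r}}r.
\end{equation}
To check it, differentiate in $x$. After the substitution $y=\phi(x)$, the coefficient of $x^{-r-1}$ in $\phi'(x)/(\phi(x)-z)$ becomes the coefficient of $y^{-1}$ in $M(y)^{r/m}/(y-z)$, which is $\Phi_r(z)$.

Consider a branch at a place of type $1$, so that $m=\la_1+\la_2$ and $M=K_{1,2}$. Let $Q=\omega_2q_2'\prod_{\xi\in A}(-\xi)$ be the first parameter of $\bar P$. By \eqref{eq:faber} we have $Q_2P_1=QE$, where
\begin{equation}\label{eq:E}
E(z):=\exp\Big(-\sum_{r\geq1}\frac{\ep^r}rA_{-r}\Phi_r(z)\Big).
\end{equation}
By \eqref{eq:split}, equation \eqref{eq:main} becomes
\begin{equation}\label{eq:pert}
MK_{3,N}=z^n+QE\,K_{4,N}.
\end{equation}

Next write $\phi(x)^r=\sum_{j\geq0}\phi_{r,j}x^{r-j}$. Then
\begin{equation}\label{eq:sP1}
s_r(P_1)=\sum_{j\geq0}\phi_{r,j}\,A_{r-j}\,\ep^{j-r}.
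\end{equation}
Inverting $M^{1/m}=z\exp\big(-\sum_{j\geq1} s_j(M)z^{-j}/(mj)\big)$ gives $\phi_{r,0}=1$ and, for $j\geq1$,
\begin{equation}\label{eq:phirj}
\phi_{r,j}=\frac r{mj}s_j(M)+\big(\text{a polynomial in }s_1(M),\dots,s_{j-1}(M)\big).
\end{equation}

The next lemma excludes the accidental cancellations that would otherwise obstruct the argument.

\begin{lemma}\label{lem:orth}
Suppose that the roots of $M$ form a set $B$ of $m$ distinct elements of a coset $w\bmu_\infty$, and let $1\leq d<m$. Then $\sum_{\eta\in B}\eta^{-r}\Phi_d(\eta)\neq0$ for some $r$ with $1\leq r\leq d$.
\end{lemma}

\begin{proof}
By homogeneity we may take $w=1$. The sum with $r=0$ is the coefficient of $z^{-1}$ in the expansion of $\Phi_dM'/M$ at infinity. Replacing $\Phi_d$ with $M^{d/m}$ does not change this coefficient, and $M^{d/m}M'/M$ is a derivative. So that sum is zero.

Suppose that the sums with $1\leq r\leq d$ vanish too. Since $\eta^{-1}$ is the complex conjugate of $\eta$, the polynomial $\Phi_d$ is orthogonal in $\ell^2(B)$ to $1,z,\dots,z^d$, and hence to itself. Then it has $m>d$ roots, which is impossible.
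\end{proof}

\section{Coalescence in $QH^\bullet(F_\la)$}\label{sec:coal}

Most of this section is devoted to the following rigidity statement: a branch is determined by its first nonzero $T_r$.

\begin{theorem}\label{thm:rigid}
Let $N\geq3$, and let $P$ be a branch of level $e$. If $\tilde P$ is a branch with $\Delta T_r=0$ for $1\leq r\leq e$, then $\tilde P=P$. In particular, $P$ is fixed by all rotations in $\bmu_e$.
\end{theorem}

The last assertion follows from the first, because such rotations preserve $T_1,\dots,T_e$.

\subsection{Three blocks}
Let $N=3$, and fix a place of type $1$. Then $T_r=s_{-r}(M)$, and \eqref{eq:pert} reads $MP_3=z^n+QE$. The roots of $\bar M$ form a set $B$ of $m$ distinct solutions of $\eta^n=-Q$, and $\bar T_r=B_{-r}$. For every branch, $B$ lies in the same coset $w\bmu_\infty$, where $w^n=q'_2$. So \eqref{eq:conj} applies to the sets $B$, as well as to the sets $A$.

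The root of $M$ reducing to $\eta\in B$ is the unique solution $y=y_E(\eta)$ of $y=\eta E(y)^{1/n}$ with that reduction. The coefficient of $z^j$ in $E$ is $O(\ep^j)$, and $\bar E=1$. Solving by iteration, with $\eta$ an indeterminate, shows that $y_E(\eta)/\eta$ is a power series in $\ep$ and $\ep\eta$ with constant term $1$. Hence, for $r\in\mathbb Z$,
\begin{equation}\label{eq:sM}
s_r(M)=\sum_{\eta\in B}y_E(\eta)^r=\sum_{j\geq0}\gamma_{r,j}B_{r+j},\qquad v(\gamma_{r,j})\geq j,
\end{equation}
where $\gamma_{r,j}$ depends only on $E$. The same equation for $y$ shows that, for $\sigma\geq1$,
\begin{equation}\label{eq:yvar}
\Delta\log E=\ep^\sigma U(z)+O(\ep^{\sigma+1})\quad\Longrightarrow\quad\frac{y_E(\eta)}{y_{\tilde E}(\eta)}=1+\frac{\ep^\sigma}nU(\eta)+O(\ep^{\sigma+1}).
\end{equation}

\begin{lemma}\label{lem:three}
Let $1\leq d<n$. Suppose that two branches satisfy $\Delta A_i=0$ for $|i|<d$ and $\Delta B_i=0$ for $|i|\leq d$ at a place of type $1$. Then, for $1\leq r\leq d$,
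\[
\Delta T_r=\frac{r\,\Delta A_{-d}}{nd}\,\ep^d\sum_{\eta\in B}\eta^{-r}\bar\Phi_d(\eta)+O(\ep^{d+1}).
\]
\end{lemma}

\begin{proof}
For $0<|r|\leq d$, formula \eqref{eq:sM} gives
\begin{equation}\label{eq:DsM}
\Delta s_r(M)=\sum_{\eta\in B}\big(y_E(\eta)^r-y_{\tilde E}(\eta)^r\big)+\sum_{j\geq0}\tilde\gamma_{r,j}\Delta B_{r+j},
\end{equation}
and the last sum is $O(\ep^{d+1-r})$.

Let $\sigma=\min(d,v(\Delta\log E))\geq1$. For $1\leq r\leq d$, \eqref{eq:yvar} and \eqref{eq:DsM} give $v(\Delta s_r(M))\geq\min(\sigma,d+1-r)$. Consequently $v(\ep^r\Delta\Phi_r)\geq\sigma+1$. By \eqref{eq:E},
\[
\Delta\log E=-\frac{\ep^d}d\,\Delta A_{-d}\,\bar\Phi_d+O(\ep^{\sigma+1}).
\]
If $\sigma<d$, this contradicts the definition of $\sigma$. So $\sigma=d$, and the claim follows from \eqref{eq:yvar} and from \eqref{eq:DsM} with $-r$ in place of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid} for $N=3$]
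Suppose $\tilde P\neq P$, and let $d$ be the least index with $\Delta T_d\neq0$. By hypothesis and Lemma \ref{lem:det},
\[
e<d\leq\min(m,n-\la_1).
\]
The identity $MP_3=z^n+Q_2P_1$ gives
\begin{equation}\label{eq:MP3}
s_r(M)=-s_r(P_3)\qquad(0<r<d).
\end{equation}
Each statement below about places of type $1$ has a mirror about places of type $2$.

\smallskip
\emph{Step 1. At every place of type $1$, $\Delta B_i=\Delta A_i=0$ for $|i|<d$.} For $B$ this follows from $\bar T_i=B_{-i}$ and \eqref{eq:conj}. Suppose that the least $i>0$ with $\Delta A_i\neq0$ satisfies $i<d$. Then $i<m$, and $\Delta A_{-i}\neq0$ by \eqref{eq:conj}. Lemmas \ref{lem:three} and \ref{lem:orth}, with $i$ in place of $d$, give $\Delta T_r\neq0$ for some $r\leq i$. This contradicts the choice of $d$.

\smallskip
\emph{Step 2. For $0<r<d$, $\Delta s_r(P_1)=\Delta s_r(P_3)=0$.} We use induction on $r$. By \eqref{eq:MP3} we know that $\Delta s_j(M)=0$ for $0<j<r$. By \eqref{eq:sP1}, \eqref{eq:phirj} and Step 1, $\Delta s_r(P_1)$ has no pole at the places of type $1$. It has none at the places of type $2$, by Proposition \ref{prop:merge}(1). Its degree is positive, so it vanishes by Corollary \ref{cor:ineq}. The mirror argument treats $P_3$.

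\smallskip
\emph{Step 3. At a place of type $1$ where $\Delta B_d\neq0$, we have $A_i=0$ for $0<i<d$.} Let $0<r<d$. By Steps 1 and 2 and \eqref{eq:MP3}, the terms with $j<d$ in \eqref{eq:sP1} are the same for both branches. By \eqref{eq:phirj},
\[
0=\Delta s_r(P_1)=\frac r{md}\,\Delta B_d\,A_{r-d}\,\ep^{d-r}+O(\ep^{d-r+1}).
\]
Thus $A_{r-d}=0$, and \eqref{eq:conj} gives the claim.

\smallskip
\emph{Step 4. Both $s_e(P_1)$ and $s_e(P_3)$ are nonzero.} By reversal it suffices to treat $P_3$. If $s_e(P_3)=0$, then \eqref{eq:MP3} gives $B_e=0$ at every place of type $1$. Also $B_{-i}=\bar T_i=0$ for $0<i<e$. So $B_{-i}=0$ for $0<i\leq e$, and \eqref{eq:sM} gives $v(T_e)\geq e$ at all these places. Corollary \ref{cor:ineq} yields $\kappa_1\leq1$, against \eqref{eq:kappa}.

\smallskip
\emph{Step 5.} Let $\theta_1$ be the proportion of places of type $1$ with $\Delta B_d=0$, and let $\theta_2$ be its mirror. At these places $v(\Delta T_d)\geq d$, by Step 1 and Lemma \ref{lem:three}. Since $\Delta T_d\neq0$, Corollary \ref{cor:ineq} gives
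\begin{equation}\label{eq:upper}
\kappa_1\theta_1+\kappa_2\theta_2\leq1.
\end{equation}
On the other hand, \eqref{eq:sP1} shows that $v(s_e(P_1))\geq-e$ at all places of type $1$. Where $\Delta B_d\neq0$, Step 3 and the inequality $e<d$ improve this to $v(s_e(P_1))\geq0$. The latter bound also holds at the places of type $2$. By Step 4 and Proposition \ref{prop:ineq}, we get $-e\kappa_1\theta_1\leq-e$, that is, $\kappa_1\theta_1\geq1$. The mirror inequality is $\kappa_2\theta_2\geq1$. Together they contradict \eqref{eq:upper}.
\end{proof}

\subsection{Four or more blocks}
Let $N\geq4$, and fix a place of type $1$. Put $L=K_{3,N}$ and $J=K_{4,N}$. The tuple $X=(M,P_3,\dots,P_N)$ is the unique solution over $\K'[[\ep]]$ of
\begin{equation}\label{eq:pert2}
ML=z^n+QEJ
\end{equation}
that reduces to $\bar P$. The parameters $Q,Q_3,\dots,Q_{N-1}$ of this system are those of $\bar P$. By \eqref{eq:caso} with $a=2$, the product $K_{1,N-1}J$ is congruent modulo $z^n$ to a nonzero constant times $M$. The same holds for $\bar P$. As $\bar M(0)\neq0$, we get $\bar J(0)\neq0$ and
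\begin{equation}\label{eq:TMJ}
T_r=s_{-r}(M)-s_{-r}(J).
\end{equation}

\begin{lemma}\label{lem:sym}
If $\bar P$ is fixed by $\bmu_k$, then $v(T_r)\geq r$ for $0<r<k$.
\end{lemma}

\begin{proof}
The system \eqref{eq:pert2} is homogeneous if $\ep$ has degree $-1$. Let $\tau$ generate $\bmu_k$. The rotation by $\tau$ fixes the parameters of $\bar P$, so the rotation of $X(\tau\ep)$ is again a solution. It has the same reduction as $X(\ep)$, and so equals $X(\ep)$. By \eqref{eq:TMJ}, $T_r(\ep)=\tau^{-r}T_r(\tau\ep)$. Hence $T_r$ involves only powers $\ep^j$ with $j\geq0$ and $j\equiv r\pmod k$.
\end{proof}

\begin{lemma}\label{lem:imm}
Suppose that two distinct branches have the same reduction at a place of type $1$. Then there is a least $d\geq1$ with $\Delta A_d\neq0$, and $d\leq\la_1$. We have $v(\Delta T_r)\geq d$ for all $r$, and $\Delta T_r\neq0$ for some $r\leq d$.
\end{lemma}

\begin{proof}
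By Proposition \ref{prop:merge}(3), $A\neq\tilde A$. Both sets have $\la_1$ elements, so $d\leq\la_1<m$ by Newton's identities. By \eqref{eq:conj} and \eqref{eq:E}, the two systems \eqref{eq:pert2} agree modulo $\ep^d$. So do their solutions, and \eqref{eq:TMJ} gives $v(\Delta T_r)\geq d$.

Let $\delta f$ be the coefficient of $\ep^d$ in $\Delta f$. For the rest of the proof we drop the bars, so that $M,L,J,\Phi_d$ have coefficients in $\K'$. Then
\begin{equation}\label{eq:lin}
ML=z^n+QJ,\qquad\delta(ML)=Q(\delta J+\alpha\Phi_dJ),\qquad\alpha:=-\Delta A_{-d}/d\neq0.
\end{equation}

We study \eqref{eq:lin} as $Q\to0$. Embed $\K'$ into the Puiseux series in a variable $w$ over an algebraic closure of $\C(q'_3,\dots,q'_{N-1})$, by $q'_2\mapsto w^n$. Let $\ord$ be the order in $w$, and write $o(w^j)$ for terms of order greater than $j$. The coefficients of $M,P_3,\dots,P_N$ are integral over $\C[q']$, so they have nonnegative order. At $w=0$ we have $ML=z^n$, hence $L=z^{n-m}$. Thus $(P_3,\dots,P_N)$ specializes to a branch of $(\la_3,\dots,\la_N)$. By Proposition \ref{prop:merge} and the discussion preceding \eqref{eq:T}, both $J(0)$ and the Jacobian of the map $(P_3,\dots,P_N)\mapsto L$ have order $0$. Taking the least order of a coefficient as the order of a polynomial, we obtain
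\begin{equation}\label{eq:JL}
\ord\delta J\geq\ord\delta L.
\end{equation}

The roots of $z^n+QJ$ have the form $\eta=w\eta_0+o(w)$, where $\eta_0$ runs over the $n$ distinct $n$-th roots of a nonzero element. In particular they are simple, and their first-order variations are $\delta\eta=-\delta(ML)(\eta)/(ML)'(\eta)$. We have $(ML)'(\eta)=n\eta^{n-1}(1+o(1))$ and $Q=-\eta^n/J(\eta)$. So \eqref{eq:lin} gives
\begin{equation}\label{eq:deta}
\frac{\delta\eta}\eta=\frac{1+o(1)}n\Big(\alpha\Phi_d(\eta)+\frac{\delta J(\eta)}{J(\eta)}\Big).
\end{equation}

Let $\sigma$ be the least order of $\delta\eta/\eta$ over the $n$ roots. Since $\delta L=-\sum_{L(\eta)=0}\delta\eta\,L/(z-\eta)$, inequality \eqref{eq:JL} gives $\ord\delta J\geq\sigma+1$. By homogeneity, $\ord\Phi_d(\eta)\geq d$. Then \eqref{eq:deta} forces $\sigma\geq d$, so that $\ord\delta J\geq d+1$. From \eqref{eq:TMJ} and \eqref{eq:deta} we conclude that
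\[
\delta T_r=-\frac{r\alpha}n\sum_{M(\eta)=0}\eta^{-r}\Phi_d(\eta)+o(w^{d-r}).
\]
Apply Lemma \ref{lem:orth} to the polynomial $\prod_{M(\eta)=0}(z-\eta_0)$. It shows that the coefficient of $w^{d-r}$ is nonzero for some $r$ with $1\leq r\leq d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid} for $N\geq4$]
We use induction on $N$, and suppose $\tilde P\neq P$. We consider only places of type $1$ or $N-1$; Lemmas \ref{lem:sym} and \ref{lem:imm} apply to the latter by reversal. Call such a place \emph{good} if $\bar T_e\neq0$, and let $\theta_1,\theta_{N-1}$ be the proportions of good places.

At a place that is not good, $\bar P$ has some level $k>e$. By induction it is fixed by $\bmu_k$, so $v(T_e)\geq e$ by Lemma \ref{lem:sym}. Corollary \ref{cor:ineq} gives
\begin{equation}\label{eq:bad}
\kappa_1(1-\theta_1)+\kappa_{N-1}(1-\theta_{N-1})\leq1.
\end{equation}
In particular, good places exist.

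At a good place, $\bar P$ has level $e$, so by induction $P$ and $\tilde P$ have the same reduction. Lemma \ref{lem:imm} therefore attaches a positive integer to each good place. Let $d$ be the least of these integers. The lemma provides $r\leq d$ with $\Delta T_r\neq0$, and shows that $v(\Delta T_r)\geq d$ at every good place. Corollary \ref{cor:ineq} gives
\[
\kappa_1\theta_1+\kappa_{N-1}\theta_{N-1}\leq r/d\leq1.
\]
Adding \eqref{eq:bad}, we get $\kappa_1+\kappa_{N-1}\leq2$, which contradicts \eqref{eq:kappa}.
\end{proof}

\subsection{Characterization of coalescing flag varieties}

\begin{prop}\label{prop:level}
Let $N\geq3$. The level of every branch divides $g$. For $e\mid g$, the substitution $P_a(z)=R_a(z^e)$ is a bijection from the untwisted branches $R$ of $\la/e$ of level $1$ to the untwisted branches $P$ of $\la$ of level $e$. Exactly $\nu(\la)$ untwisted branches of $\la$ have level $1$.
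\end{prop}

\begin{proof}
By Theorem \ref{thm:rigid}, a branch of level $e$ satisfies $P_a(z)=\tau^{\la_a}P_a(z/\tau)$ for all $\tau\in\bmu_e$. Since $P_a(0)\neq0$, we get $e\mid\la_a$ and $P_a(z)=R_a(z^e)$. For polynomials of this form, $P$ solves \eqref{eq:main} for $\la$ if and only if $R$ solves it for $\la/e$, with the same $Q_a$. In that case $T_r(P)=0$ for $0<r<e$, and $T_e(P)=eT_1(R)$. This proves the bijection.

Thus $\binom n\la$ is the sum, over $e\mid g$, of the numbers of untwisted branches of $\la/e$ of level $1$. M\"obius inversion finishes the proof.
\end{proof}

It remains to pass from divisor classes to $T_1$.

\begin{prop}\label{prop:div}
Let $N\geq2$ and $0\neq D\in H^2(F_\la;\C)$. If two branches satisfy $\Delta D=0$, then $\Delta T_1=0$. If a branch satisfies $D=0$, then $T_1=0$.
\end{prop}

\begin{proof}
For $N=2$ this is \eqref{eq:conj}. Let $N\geq3$, and write $D=\sum_bx_bh_b$ with some $x_a\neq0$. By Proposition \ref{prop:merge}(4), $h_b$ can have poles only at places of type $b$. So $\Delta D=0$ implies that $\Delta h_a$ has no pole at any place. By Corollary \ref{cor:ineq}, $\Delta h_a=0$.

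Choose $b\neq a$. At each place of type $b$, the two reductions give the same value to a nonzero divisor class of $F_{\la^{(b)}}$. By induction they give the same value to $T_1$, so $v(\Delta T_1)\geq1$. Since $\kappa_b>1$, Corollary \ref{cor:ineq} forces $\Delta T_1=0$. The same proof with $\Delta$ erased gives the second statement.
\end{proof}

\begin{theorem}\label{thm:main}
Let $N\geq3$ and $0\neq D\in H^2(F_\la;\C)$. Then
\[
\det(t-D*_q)=t^{\binom n\la-\nu(\la)}\,\chi_D(t),\qquad\chi_D\in\C[q][t],
\]
where $\chi_D(0)$ and the discriminant of $\chi_D$ are nonzero polynomials in $q$. In particular, $F_\la$ is coalescing if and only if $g>1$.
\end{theorem}

\begin{proof}
The roots in $\K$ of the characteristic polynomial are the values of $D$ at the untwisted branches. At a branch of level $e>1$ all $P_a$ lie in $\K[z^e]$, so $D=0$. At a branch of level $1$ we have $D\neq0$, by Proposition \ref{prop:div}. If two branches of level $1$ give the same value to $D$, then they give the same value to $T_1$, and they coincide by Theorem \ref{thm:rigid}. The factorization now follows from Proposition \ref{prop:level}.

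Take $D=c_1(F_\la)$, which is nonzero because $F_\la$ is Fano. If $g=1$, then $\nu(\la)=\binom n\la$ and the generic spectrum is simple. If $g>1$, there are $\nu(\la/g)=\binom{n/g}{\la/g}\geq2$ untwisted branches of level $g$, so $0$ is a multiple eigenvalue for all $q$.
\end{proof}

\begin{cor}\label{cor:gen}
Let $N\geq3$ and $r\geq1$. The $\C(q)$-algebra $QH^\bullet(F_\la)\otimes_{\C[q]}\C(q)$ is generated by $H^{\leq2r}(F_\la;\C)$ if and only if $r\geq g$. If $g=1$, any single nonzero divisor class generates it.
\end{cor}

\begin{proof}
The algebra is reduced, so a set of elements generates it if and only if it separates the untwisted branches. The last statement thus follows from Theorem \ref{thm:main}.

Take distinct untwisted branches $P,\tilde P$ of levels $e\leq\tilde e$, and write $P_a=R_a(z^e)$. Then $s_e(P_1)=e\,h_1(R)$, which is nonzero by Proposition \ref{prop:div}. If $\tilde e>e$, then $s_e(\tilde P_1)=0$. If $\tilde e=e$, then $\Delta s_e(P_1)\neq0$ by Theorem \ref{thm:main} for $\la/e$. So the classes $s_e(P_1)$, $e\mid g$, generate. Conversely, every homogeneous class of degree strictly between $0$ and $g$ vanishes at the branches of level $g$, because these are fixed by $\bmu_g$. There are at least two such branches.
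\end{proof}

\begin{rem}
Let $E$ be a vector bundle of rank $n$ on a smooth projective variety $Y$. By \cite[Theorem 1.1(1)]{Cot25}, the vertical quantum characteristic polynomial of the associated $F_\la$-bundle is that of $F_\la$, raised to the power $\dim H^\bullet(Y;\C)$. Theorem \ref{thm:main} therefore gives all the generic multiplicities of the vertical spectrum of flag bundles with $N\geq3$.
\end{rem}

\begin{rem}
For $N\geq3$ the spectrum of $c_1*_q$ is never simple on the whole torus $(\C^*)^{N-1}$, so genericity cannot be dropped from Part II. Indeed, otherwise the eigenvalues would be Laurent polynomials in roots of the $q_a$, and their differences would be monomials. The relation $(u-u')+(u'-u'')=u-u''$ among three eigenvalues, together with the vanishing of the trace, would make all eigenvalues constant multiples of one monomial $q^\beta$ of degree $1$. At a place of type $a$, a branch with $A_1\neq0$ has $v(c_1)=-1$. So $v_a(q^\beta)=-1$ for all $a$. The identity in the proof of Proposition \ref{prop:ineq} then gives $\sum_a\kappa_a=1$, contradicting \eqref{eq:kappa}.
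\end{rem}

\section{Distribution of non-coalescing flag varieties, and the Riemann Hypothesis}\label{sec:count}

Flag varieties are counted here by their compositions $\la$. By Theorem \ref{thm:main}, for $N\geq3$ the number $a_N(n)$ counts the compositions of $n$ into $N$ coprime parts. These were enumerated by Gould \cite{Gou}; M\"obius inversion gives
\begin{equation}\label{eq:gould}
a_N(n)=\sum_{d\mid n}\mu(d)\binom{n/d-1}{N-1}.
\end{equation}

\begin{theorem}\label{thm:count}\leavevmode
\begin{enumerate}
\item Let $N\geq3$, and write $\binom{x-1}{N-1}=\sum_jb_jx^j$. For $\operatorname{Re}s>N$,
\[
\mathcal L_N(s)=\frac1{\zeta(s)}\sum_{j=0}^{N-1}b_j\,\zeta(s-j),
\]
so $\mathcal L_N$ extends meromorphically to $\C$. Moreover
\[
\sum_{n\leq x}a_N(n)=\frac{x^N}{N!\,\zeta(N)}+O_N(x^{N-1}).
\]
\item Let $C(n)$ be the number of coalescing varieties among the $2^{n-1}-1$ flag varieties of $\C^n$, Grassmannians included. If $n$ is prime, then $C(n)=0$. If $n$ is composite, then
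\[
2^{n/p(n)-1}-1\leq C(n)\leq2^{n/p(n)}+n.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The formula for $\mathcal L_N$ restates \eqref{eq:gould}. Summing \eqref{eq:gould} gives $\sum_{d\leq x}\mu(d)\binom{\lfloor x/d\rfloor}N$. Each binomial coefficient equals $(x/d)^N/N!+O_N((x/d)^{N-1})$, and (1) follows because $N-1\geq2$.

If $n$ is prime, no Grassmannian is coalescing by \eqref{eq:cotti}, and $g=1$ for every $\la$. Let $n$ be composite, and put $p=p(n)$. Multiplying by $p$ a composition of $n/p$ with at least two parts gives a coalescing variety, by \eqref{eq:cotti} or Theorem \ref{thm:main}. This is the lower bound. For the upper bound, there are fewer than $n$ Grassmannians, and at most $\sum_{j\leq n/p}2^{j-1}<2^{n/p}$ compositions with $g>1$.
\end{proof}

There are $\binom{\lfloor x\rfloor}N$ flag varieties with $N$ blocks and $n\leq x$, so (1) gives the density $1/\zeta(N)$. By (2), the proportion of coalescing varieties among all flag varieties of $\C^n$ is $O(2^{-n/2})$.

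We finish with the counterpart of the reformulation of the Riemann Hypothesis given in \cite{Cot22}. It carries no new information on the zeros of $\zeta$.

\begin{theorem}\label{thm:RH}
The following statements are equivalent:
\begin{enumerate}
\item the Riemann Hypothesis holds;
\item $\mathcal L_3(s)$ has no pole in the strip $\frac12<\operatorname{Re}s<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $2\mathcal L_3(s)=2+\big(\zeta(s-2)-3\zeta(s-1)\big)/\zeta(s)$, so (1) implies (2).

Conversely, suppose that $\zeta(\rho)=0$ with $\frac12<\operatorname{Re}\rho<1$. Then $t:=|\operatorname{Im}\rho|>1000$, by the classical computations of zeros \cite[Chapter XV]{Tit}. Put $s=2-\rho$. The functional equation gives
\[
\left|\frac{\zeta(\rho-2)}{\zeta(\rho-1)}\right|=\frac{|s|}{2\pi}\left|\tan\frac{\pi s}2\right|\frac{|\zeta(s+1)|}{|\zeta(s)|}.
\]
Here $|\tan(\pi s/2)|\geq\tanh(\pi t/2)>0.99$ and $|\zeta(s+1)|\geq1/\zeta(2)>0.6$. Partial summation, with the series cut at $\lfloor t\rfloor$, gives $|\zeta(s)|\leq\log t+3$. The ratio therefore exceeds $0.09\,t/(\log t+3)>3$. So $\zeta(\rho-2)\neq3\zeta(\rho-1)$, and $\rho$ is a pole of $\mathcal L_3$.
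\end{proof}

\end{document}
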